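\documentclass[11pt,reqno]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,times,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{{\sc Definition}\rm}[section]
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sliding-Window Lower Bounds by Copying Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Beame, Clifford and Machmouchi proved that computing a frequency moment $F_k$,
$k\ne 1$, in all $n$ windows of length $n$ of a string in $[n]^{2n-1}$ requires
time $T$ and space $S$ with $T\cdot S\in\Omega(n^2)$. Their bound holds for
multi-way branching programs, on uniformly random inputs, with success
probability as small as $2^{-\delta S}$, and also for $F_0\bmod 2$. We give a
short proof of this theorem.
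\begin{itemize}
\item One injection replaces the original analysis of conditional
probabilities. It copies symbols into positions that the program has not read,
and identifies the copied symbols from the errors that the program then makes.
\item The same argument handles $F_0$, $F_0\bmod 2$ and every $F_k$ with
$k\ge2$. Its only probabilistic ingredient is that a random string has
linearly many symbols that occur just once.
\end{itemize}
\end{abstract}

\section{Introduction}

Evaluating a statistic on every window of a sequence~\cite{dgim} produces many
outputs from an input that is only twice as long as a single instance. With
ample memory, each output is obtained from the previous one by a small update.
How much time is needed when memory is scarce?

For the frequency moments, Beame, Clifford and Machmouchi~\cite{bcm12,bcm13}
answered this question up to logarithmic factors. Their main theorem is a
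lower bound of $T\cdot S\in\Omega(n^2)$, which holds even for the parity of the
number of distinct elements. It applies to branching programs, and so to RAM
algorithms with read-only input and write-only output.

Our purpose is to give a simpler proof of that theorem. Suppose that a program
makes few queries and then announces correct values for many windows, each of
which begins with a symbol that occurs nowhere else. Choose some of these
windows. Copy the first symbol of each one into an unread position further
right, erasing another symbol that occurs nowhere else. The program does not
notice and announces the same values. Some of them are now wrong, and the
errors show exactly which symbols were copied. The operation can therefore be
undone from a list of the erased symbols. There are far more ways to perform it
than there are lists, so the inputs that we started from must be rare.

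\paragraph{Related work}
The theorem is Theorem~2.1 of~\cite{bcm12}. It reappears as Theorem~3.5
of~\cite{bcm13} with the same line of proof, and we know of no other proof. That
proof has two concentration estimates, one for the number of distinct elements
in every window and one for the number of unique symbols. It introduces a notion
of uniqueness relative to a computation path, and applies the chain rule to the
outputs on the path. Each factor is bounded by revealing further information and
analyzing the resulting conditional distribution, separately for queried and
unqueried positions. This analysis is then modified once for $F_0\bmod 2$ and
again for $k\ge2$. Of these steps we need only the estimate for unique symbols,
which we prove in a few lines.

We keep two ideas from the earlier proof. One is to cut the computation into
short segments and take a union bound over their first nodes. This is the method
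of Borodin and Cook~\cite{bc}, in the average-case form due to
Abrahamson~\cite{abr}; see~\cite{yz} for an overview of its uses. The other,
from~\cite{bcm12}, is to count only the outputs at positions holding unique
symbols. The difficulty of ruling out an occurrence of a symbol also underlies
the tradeoffs of Beame~\cite{beame} for unique elements and of McKay and
Williams~\cite{mw} for non-occurring elements. Bounding a probability by a
reversible modification is a standard technique, familiar from Razborov's proof
of the switching lemma~\cite{razborov} and surveyed in~\cite{mmr}. Our
contribution is the particular injection in Lemma~\ref{lem:tree}.

\paragraph{Organization}
The rest of this section fixes notation and states the one outside result that
we use. Section~\ref{sec:main} contains the whole proof of the theorem.
Section~\ref{sec:scope} derives the randomized and average-case versions and
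comments on the hypotheses.

\paragraph{Sliding windows and frequency moments}
For a string $a$, let $F_k(a)$ be the sum, over the symbols that occur in $a$,
of the $k$-th power of the number of occurrences. Thus $F_0$ counts distinct
symbols. For a function $f$ on $[n]^n$ and $x\in[n]^{2n-1}$, put
\[
y_i(x)=f(x_i,\ldots,x_{i+n-1})\qquad\text{and}\qquad
f^{\boxplus n}(x)=(y_1(x),\ldots,y_n(x)).
\]
We call $y_i$ the output \emph{at position} $i$.

\paragraph{Branching programs}
An \emph{$[n]$-way branching program} is a directed acyclic graph with one
source. Every node other than a sink queries an input position and has one
outgoing edge for each answer in $[n]$. An edge may carry any number of output
assignments ``$y_i=z$''. An input $x$ determines a path from the source to a
sink. The program is \emph{correct} on $x$ if this path assigns every output and
all of its assignments are true for $x$. The \emph{error} is the fraction of
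inputs on which the program is not correct. \emph{Time} is the length of the
longest path, and \emph{space} is $\log_2$ of the number of nodes. A
\emph{decision tree} is a branching program whose graph is a tree. A
\emph{randomized} program is a distribution over programs that obey common time
and space bounds.

\paragraph{Bounded differences}
We use McDiarmid's inequality~\cite{mcd}. If $X$ is a real function of $N$
independent random variables, and changing any one of them changes $X$ by at
most $c$, then
\begin{equation}\label{eq:mcd}
\Pr[X\le \E X-t]\le e^{-2t^2/(Nc^2)}\qquad\text{for all }t>0.
\end{equation}

\section{Frequency Moments over Sliding Windows}\label{sec:fk}

Throughout, $f$ is $F_0$, $F_0\bmod 2$, or $F_k$ for some $k\ge2$. We have not
tried to optimize the constants.

\subsection{The lower bound for $F_k^{\boxplus n}$ and
$(F_0\bmod 2)^{\boxplus n}$}\label{sec:main}

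\begin{theorem}\label{thm:main}
Let $\delta=10^{-4}$ and $n\ge10^5$. Let $B$ be an $[n]$-way branching program
with time at most $T$ and space at most $S$ that computes $f^{\boxplus n}$ with
error at most $\eta$ on a uniformly random input from $[n]^{2n-1}$. Then
$T\cdot S> n^2/(4\cdot10^6)$ under either of the following conditions:
\begin{enumerate}[(a)]
\item $\eta<1-2^{-\delta S}$ and $T\ge n$;
\item $\eta<1-2^{-\delta\min(S,n)}$.
\end{enumerate}
\end{theorem}

Part (a) is the theorem of~\cite{bcm12}, where $T\ge n$ is assumed in the course
of the proof. Part (b) shows that this assumption can be dropped whenever
$S\le n$. It cannot be dropped altogether; see Section~\ref{sec:scope}.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{itemize}
\item Theorem~\ref{thm:main} also holds for randomized branching programs with
error at most $\eta$.
\item If a program is correct on all inputs, then its average time $\overline T$
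and average space $\overline S$ over $[n]^{2n-1}$ satisfy
$\overline T\cdot\overline S\in\Omega(n^2)$.
\end{itemize}
\end{corollary}

We first show that almost every input has many unique symbols. We then compute
the effect of copying them, and use it to bound the success of a shallow decision
tree. Set $m=\lceil n/50\rceil$.

\begin{definition}
For $x\in[n]^{2n-1}$, let $U(x)$ be the set of positions $j\le n$ such that the
symbol $x_j$ occurs exactly once in $x$. Call $x$ \emph{typical} if
$|U(x)|\ge4m$. For typical $x$, the $m$ smallest members of $U(x)$ are its
\emph{early} positions and the others are its \emph{late} positions.
\end{definition}

\begin{lemma}\label{lem:typical}
All but an $e^{-n/1600}$ fraction of the inputs are typical.
\end{lemma}

\begin{proof}
We have $\E|U(x)|=n(1-1/n)^{2n-2}\ge n/e^2>0.135n$, while $4m\le0.085n$. Each
symbol contributes $0$ or $1$ to $|U(x)|$, so changing one coordinate changes
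$|U(x)|$ by at most $2$. Apply~\eqref{eq:mcd} with $N=2n-1$, $c=2$ and $t=n/20$.
\end{proof}

\paragraph{Copying unique symbols}
When two symbols of frequency $1$ are merged into one symbol of frequency $2$,
the value of $f$ changes by a constant $\gamma\ne0$. For $F_k$, including $k=0$,
we have $\gamma=2^k-2$. For $F_0\bmod2$ we have $\gamma=1$, and equations
between outputs are read modulo $2$.

\begin{lemma}\label{lem:copy}
Let $x$ be typical, let $J$ be a set of early positions, and let $p$ be an
injection from $J$ to the late positions. Form $x'$ from $x$ by writing $x_j$ in
position $p(j)$ for every $j\in J$. Then, for all $i\in[n]$,
\begin{equation}\label{eq:copy}
y_i(x')=y_i(x)+\gamma\cdot|\{j\in J: j\ge i\}|.
\end{equation}
\end{lemma}

\begin{proof}
Make the copies one at a time. Different copies involve different symbols, so
when the turn of $j$ comes, $x_j$ and $x_{p(j)}$ still occur once each. Recall
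that $j<p(j)\le n$. If $i\le j$, then window $i$ contains both $j$ and $p(j)$,
and its value changes by $\gamma$. If $i>j$, then window $i$ does not contain
$j$. It is either untouched or has one symbol of frequency $1$ replaced by
another, so its value does not change.
\end{proof}

\paragraph{Correctness of a shallow decision tree at early positions}

\begin{lemma}\label{lem:tree}
Let $D$ be a decision tree of height at most $m$, and let $s$ be a positive
integer. Let $G$ be the set of typical inputs on which $D$ makes only true
assignments and produces outputs at $400s$ or more early positions. Then
$|G|\le 8^{-s}\,n^{2n-1}$.
\end{lemma}

\begin{proof}
We may assume that $s\le m$, since otherwise $G$ is empty. Consider all triples
$(x,J,p)$ in which
\begin{itemize}
\item $x\in G$;
\item $J$ is a set of $s$ early positions of $x$ at which $D$ produces an output
on $x$;
\item $p$ is an injection from $J$ to the late positions of $x$ that $D$ does
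not query on $x$.
\end{itemize}
Given $x$, there are at least $\binom{400s}{s}\ge400^s$ choices of $J$. At least
$3m-m=2m$ late positions are not queried, so there are then at least
$(2m-s)^s\ge m^s$ choices of $p$. As $400m\ge8n$, the number of triples is at
least $|G|\,(8n)^s$.

Map each triple to the string $x'$ of Lemma~\ref{lem:copy}, together with the
list $(x_{p(j)})_{j\in J}\in[n]^s$ of erased symbols in increasing order of $j$.
We claim that this map is injective. The claim gives
$|G|\,(8n)^s\le n^{2n-1}\,n^s$, which proves the lemma.

Suppose that $(x,J,p)$ and $(\tilde x,\tilde J,\tilde p)$ have the same image.
Only unqueried positions were changed, so $D$ follows the same path on $x$, on
$x'$ and on $\tilde x$. The assignments on this path are true for both $x$ and
$\tilde x$, and they include one at every $i\in J\cup\tilde J$. For these $i$ we
thus have $y_i(x)=y_i(\tilde x)$, and~\eqref{eq:copy} gives
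\[
\gamma\cdot|\{j\in J:j\ge i\}|=\gamma\cdot|\{j\in\tilde J:j\ge i\}|.
\]
If $J\ne\tilde J$, take $i$ to be the largest element of their symmetric
difference. The two counts then differ by exactly $1$, contradicting
$\gamma\ne0$. Hence $J=\tilde J$.

For $j\in J$, the symbol $x'_j$ occurs in $x'$ only at $j$ and at $p(j)$, and
likewise only at $j$ and at $\tilde p(j)$. Hence $p=\tilde p$. Writing the
erased symbols back shows that $x=\tilde x$.
\end{proof}

\paragraph{From decision trees to branching programs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under condition (a), either $S>n$ and the conclusion is trivial, or $S\le n$ and
(b) holds. So assume (b). Since $B$ is correct on some input, it has an edge, and
$S\ge1$. Let $\rho$ be the fraction of inputs that are typical and on which $B$
is correct. By Lemma~\ref{lem:typical} and the inequality
$e^{-n/1600}\le2^{-\delta n-1}$,
\begin{equation}\label{eq:rho}
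\rho>2^{-\delta\min(S,n)}-e^{-n/1600}\ge2^{-\delta\min(S,n)-1}.
\end{equation}
For each node $v$ of $B$, let $D_v$ be the decision tree that runs $B$ from $v$
for $m$ steps, or until it reaches a sink.

If $T\le m$, then the tree at the source simulates all of $B$.
Lemma~\ref{lem:tree} with $s=\lfloor m/400\rfloor\ge n/20000-1$ gives
$\rho\le8^{-s}\le2^{-\delta n-1}$, contradicting~\eqref{eq:rho}. Hence $T>m$.

Now suppose that $T\cdot S\le m^2/1600$, and let $s=\lceil S\rceil\le2S$. Take a
typical input $x$ on which $B$ is correct. Its path splits into at most
$\lceil T/m\rceil\le2T/m$ segments, each of which is the path of some $D_v$ on
$x$. Together the segments produce the outputs at all $m$ early positions, so
one of them produces at least
\[
\frac{m^2}{2T}\ge800S\ge400s
\]
of these outputs. All of its assignments are true. There are at most $2^S$
choices of $v$, so Lemma~\ref{lem:tree} gives
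\[
\rho\le2^S\,8^{-s}\le2^{-2S}\le2^{-\delta S-1},
\]
again contradicting~\eqref{eq:rho}. Therefore
$T\cdot S>m^2/1600\ge n^2/(4\cdot10^6)$.
\end{proof}

\subsection{Consequences and scope}\label{sec:scope}

To define average space, number the nodes with distinct positive integers and
charge each input $\log_2$ of the largest number on its path.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By averaging, some program in the support of a randomized program has error at
most $\eta$ on uniform inputs. This proves the first item.

For the second, Markov's inequality shows that at least half of the inputs use
time at most $4\overline T$ and space at most $4\overline S$. Keep the nodes
numbered at most $2^{4\overline S}$, add a step counter, and halt when either
limit would be exceeded. A path through the retained nodes has fewer than
$2^{4\overline S}$ steps, so the new program has space at most $8\overline S+1$.
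Apply Theorem~\ref{thm:main}(b) with $\eta=1/2$, $T=4\overline T$ and
$S=8\overline S+2/\delta$, and note that $\overline S\ge1$.
\end{proof}

\paragraph{The assumption $T\ge n$}
With the error condition $\eta<1-2^{-\delta S}$ alone, the conclusion fails in a
degenerate range for every fixed $\delta>0$. Take a complete decision tree of
height $T=\lceil2n/(\delta\log_2n)\rceil$ that always outputs the most likely
value of $(F_0\bmod2)^{\boxplus n}$. Its space satisfies
$2n/\delta\le S\in O(n)$, so its success probability is at least
$2^{-n}>2^{-\delta S}$. Yet $T\cdot S\in O(n^2/\log n)$.

\paragraph{Other statistics}
The function $f$ enters the proof only through Lemma~\ref{lem:copy} and the fact
that $\gamma\ne0$. Theorem~\ref{thm:main} therefore holds, with the same
constants, whenever $f$ is the sum of $g(\text{frequency})$ over the symbols
that occur, where $g$ takes values in an abelian group and
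$\gamma=g(2)-2g(1)\ne0$. Examples are the empirical entropy, the number of
symbols that occur exactly once, and $F_k\bmod q$ for $q\nmid 2^k-2$.

\begin{thebibliography}{99}

\bibitem{abr}
K.~Abrahamson.
Time-space tradeoffs for algebraic problems on general sequential machines.
\emph{Journal of Computer and System Sciences}, 43(2):269--289, 1991.

\bibitem{beame}
P.~Beame.
A general sequential time-space tradeoff for finding unique elements.
\emph{SIAM Journal on Computing}, 20(2):270--277, 1991.

\bibitem{bcm12}
P.~Beame, R.~Clifford, and W.~Machmouchi.
Sliding windows with limited storage.
arXiv:1212.4372, 2012.

\bibitem{bcm13}
P.~Beame, R.~Clifford, and W.~Machmouchi.
Element distinctness, frequency moments, and sliding windows.
In \emph{Proceedings of FOCS}, 2013. arXiv:1309.3690.

\bibitem{bc}
A.~Borodin and S.~Cook.
A time-space tradeoff for sorting on a general sequential model of computation.
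\emph{SIAM Journal on Computing}, 11(2):287--297, 1982.

\bibitem{dgim}
M.~Datar, A.~Gionis, P.~Indyk, and R.~Motwani.
Maintaining stream statistics over sliding windows.
\emph{SIAM Journal on Computing}, 31(6):1794--1813, 2002.

\bibitem{mcd}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, pages 148--188.
Cambridge University Press, 1989.

\bibitem{mw}
D.~M. McKay and R.~R. Williams.
Quadratic time-space lower bounds for computing natural functions with a random
oracle.
In \emph{Proceedings of ITCS}, LIPIcs 124, pages 56:1--56:20, 2019.

\bibitem{mmr}
P.~Morin, W.~Mulzer, and T.~Reddad.
Encoding arguments.
\emph{ACM Computing Surveys}, 50(3), 2017.

\bibitem{razborov}
A.~A. Razborov.
Bounded arithmetic and lower bounds in Boolean complexity.
In \emph{Feasible Mathematics II}, pages 344--386. Birkh\"auser, 1995.

\bibitem{yz}
H.~Yu and W.~Zhan.
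Randomized vs.\ deterministic separation in time-space tradeoffs of multi-output
functions.
arXiv:2306.15817, 2023.

\end{thebibliography}

\end{document}
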